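\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem \ref{Thm:Main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\dd}{\vec{d}_2}
\DeclareMathOperator{\mean}{mean}

\begin{document}

\title[Continuity of Probabilistic Fr\'echet Means]{A Coupling Proof of Continuity\\ for Probabilistic Fr\'echet Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fr\'echet mean of a set of persistence diagrams can jump when the diagrams move. Munch, Turner, Bendich, Mukherjee, Mattingly, and Harer replaced it with a probability measure, built from random perturbations of the diagrams, and proved that this measure is H\"older continuous in the input.

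We give a one-page proof of their theorem, with smaller constants. The random perturbations of two inputs are coupled so that they usually coincide, and when they do, the two resulting means are no farther apart than the inputs. The same argument applies to diagrams with infinitely many points, which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Persistence diagrams summarize the shape of data across scales, and statistical work with them calls for a notion of average. Fr\'echet means of diagrams were studied in \cite{MMH,TMMH}. They exist, but they need not be unique and they do not depend continuously on the diagrams. This makes them unsuitable for averaging vineyards, that is, continuous paths of diagrams.

Munch et al.\ \cite{Munch} addressed this with the \emph{probabilistic Fr\'echet mean} (PFM). One perturbs the points of $X=(X_1,\dots,X_N)$ at random on a scale $\alpha$, groups the perturbed points optimally, and then averages the original points according to that grouping. The law of the resulting diagram is the PFM $\mu_X$. The main theorem of \cite{Munch} bounds the distance between two PFMs. We prove it in the following slightly stronger form, where $S_{M,K}$ is the set of diagrams with at most $K$ points in $[0,M]^2$ and $\Mb$ is the diameter of $S_{M,NK}$.

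\begin{introthm}
Let $X,Y\in(S_{M,K})^N$, let $\phi$ match each $X_i$ optimally to $Y_i$, and let $\tX$ consist of the off-diagonal points of $X$ whose partners are also off the diagonal. Then
\[
\WW_2(\mu_X,\mu_Y)^2\le \frac{2\Mb^2}{\alpha}\sum_{x\in\tX}\|x-\phi(x)\|+\Big(1+\frac{2\Mb^2}{\alpha^2}\Big)\dd(X,Y)^2 .
\]
\end{introthm}

The proof in \cite{Munch}, which is the only earlier one we know, compares the weights that $\mu_X$ and $\mu_Y$ give to individual groupings. A matching that uses the diagonal does not induce a bijection of groupings. That proof therefore deletes the points matched to the diagonal, moves the others, and inserts the new ones. This takes four lemmas and two propositions, with separate transport plans for moving and for deleting.

We couple the perturbations instead, and we treat a point on the diagonal as an ordinary point whose perturbation disc has radius zero. Moving, deleting, and inserting a point are then the same operation, and a single lemma about two discs covers it. The weights of groupings are never compared, and no intermediate diagrams are needed.

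Several ingredients come from earlier work. The proof in \cite{Munch} already inscribes a disc in the overlap of two discs, shows that taking the mean of a selection does not increase distances, and charges the diameter for unmatched mass. The last of these is a standard comparison of Wasserstein distance with total variation \cite[Ch.~6]{Villani}. Coupling two laws through a common part is classical \cite{Lindvall}, and padding diagrams with diagonal points is the usual way to compute their distance (see the appendix of \cite{Munch}). In a related direction, Bendich, Bubenik, and Wagner \cite{BBW} use random perturbation to make unstable real-valued outputs of persistence computations Lipschitz.

\medskip
\paragraph{\bf Outline}
Sections~\ref{sec:Diagrams} and~\ref{sec:PFM} recall the definitions. Section~\ref{sec:Continuity} states the theorem and its corollaries, and Section~\ref{sec:Proof} contains the whole proof. Section~\ref{sec:Examples}, on which the proof does not depend, shows that the H\"older exponent is sharp and removes the restriction to $S_{M,K}$. Numbered results of \cite{Munch} are cited from the arXiv version.

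\section{Diagrams and Groupings}\label{sec:Diagrams}

\subsection{The Space $(\DD_2,W_2)$}

Let $\Delta\subset\R^2$ be the diagonal and $\|\cdot\|$ the Euclidean norm. A \emph{diagram} is a countable multiset of points above $\Delta$, together with infinitely many copies of each point of $\Delta$. We describe a diagram by its off-diagonal points, and write $D_\emptyset$ for the diagram that has none. A \emph{matching} of diagrams $A$ and $B$ is a bijection $\phi:A\to B$, and
\[
W_2(A,B)^2=\inf_\phi\sum_{x\in A}\|x-\phi(x)\|^2 .
\]
A matching is \emph{optimal} if it attains the infimum. The space $\DD_2$ consists of the diagrams at finite distance from $D_\emptyset$, and a \emph{vineyard} is a continuous map $[0,1]\to\DD_2$. The subset $S_{M,K}$ consists of the diagrams with at most $K$ off-diagonal points, all in $[0,M]^2$.

For $N$-tuples of diagrams, and for probability measures on $\DD_2$, we use the distances
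\[
\dd(X,Y)^2=\sum_{i=1}^N W_2(X_i,Y_i)^2,
\qquad
\WW_2(\mu,\nu)^2=\inf \E\big[W_2(Z,Z')^2\big].
\]
The infimum runs over all \emph{couplings}, meaning pairs of random diagrams $(Z,Z')$ with laws $\mu$ and $\nu$.

\subsection{Selections, Groupings, and Their Means}

Let $X=(X_1,\dots,X_N)$. We label the off-diagonal points, so that repeated points are told apart. A \emph{selection} is a nonempty set of these points containing at most one from each $X_i$; the remaining diagrams are understood to contribute $\Delta$. A \emph{grouping} is a partition of all the off-diagonal points into selections.

The \emph{mean} of a selection $s=\{p_1,\dots,p_k\}$ is the point $z$ minimizing $\sum_j\|z-p_j\|^2+(N-k)\|z-\Delta\|^2$. Take orthonormal coordinates $(a,b)$ in which $\Delta$ is the line $b=0$. Minimizing in each coordinate gives
\begin{equation}\label{E:Mean}
\mean(s)=T_k\Big(\frac{p_1+\dots+p_k}{k}\Big),\qquad\text{where } T_k(a,b)=\Big(a,\frac kN\,b\Big).
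\end{equation}
The map $T_k$ is linear, has norm at most $1$, and fixes $\Delta$ pointwise.

For a grouping $G$, the diagram $\mean_X(G)$ has a point at the mean of each selection. Each such point lies on the segment from a centroid to its projection on $\Delta$. Hence $X\in(S_{M,K})^N$ implies $\mean_X(G)\in S_{M,NK}$. We write $\Mb$ for the diameter of $S_{M,NK}$, which is finite.

A grouping is \emph{optimal} if its mean minimizes the Fr\'echet function $Z\mapsto\frac1N\sum_iW_2(Z,X_i)^2$. Every tuple of finite diagrams has an optimal grouping \cite{MMH,TMMH}. This is needed for the definition below to make sense, and it plays no other part in the proof.

\section{The Mean as a Distribution}\label{sec:PFM}

Fix $\alpha>0$. For a point $x$ on or above the diagonal, put
\[
r(x)=\min\{\alpha,\|x-\Delta\|\},
\qquad
\eta_x=\frac{1}{\pi\alpha^2}\,\lambda|_{B(x,r(x))}+\Big(1-\frac{r(x)^2}{\alpha^2}\Big)\delta_\ast .
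\]
Here $\lambda$ is area, $B(x,r)$ is the open disc, and the outcome $\ast$ means that the point is sent to the diagonal, or \emph{discarded}. The function $r$ is $1$-Lipschitz. If $x\in\Delta$, then $\eta_x=\delta_\ast$.

A \emph{draw} from $X$ replaces each off-diagonal point $x$, independently, by a sample $x'$ from $\eta_x$ carrying the same label. Choose an optimal grouping of the draw, uniformly at random if there are several. Transfer it to $X$ by means of the labels, and make each discarded point a selection by itself. The result is a random grouping $\HH_X$ of $X$.

\begin{defn}[\cite{Munch}]\label{D:PFM}
The \emph{probabilistic Fr\'echet mean} of $X$ is the law of $\mean_X(\HH_X)$, that is,
\[
\mu_X=\sum_G\Prob(\HH_X=G)\,\delta_{\mean_X(G)} .
\]
\end{defn}

No rule for ties is given in \cite{Munch}, where it is noted, following \cite{Turner}, that they have probability zero. We include a rule so that our proof does not depend on that fact.

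\section{Continuity}\label{sec:Continuity}

\begin{thm}\label{Thm:Main}
Let $X,Y\in(S_{M,K})^N$, and let $\phi_i:X_i\to Y_i$ be any optimal matchings, written collectively as $\phi$. Let $\tX$ consist of the off-diagonal points $x$ of $X_1,\dots,X_N$ with $\phi(x)\notin\Delta$. Then
\begin{equation}\label{E:Main}
\WW_2(\mu_X,\mu_Y)^2\le \frac{2\Mb^2}{\alpha}\sum_{x\in\tX}\|x-\phi(x)\|+\Big(1+\frac{2\Mb^2}{\alpha^2}\Big)\dd(X,Y)^2 .
\end{equation}
In particular, with $C^2=2\big(\frac1{N^2}+\frac{\Mb^2}{\alpha^2}\big)+\frac{4\Mb^2}{\alpha}+1$,
\begin{equation}\label{E:Original}
\WW_2(\mu_X,\mu_Y)\le C\Big(\sum_{x\in\tX}\|x-\phi(x)\|+\dd(X,Y)^2\Big)^{1/2}.
\end{equation}
\end{thm}

\begin{rem}\label{R:Misprint}
Inequality \eqref{E:Original} is Theorem~5.3 of \cite{Munch}, with the same constant. The arXiv version defines $\tX$ by the condition $\phi(x)=\Delta$. This is a misprint for $\phi(x)\ne\Delta$, which is the condition the proof there uses. Section~\ref{S:Sharp} shows that the misprinted statement is false.
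\end{rem}

The two corollaries of \cite{Munch} follow as they do there.

\begin{cor}\label{Cor:Holder}
For all $X,Y\in(S_{M,K})^N$ we have $\WW_2(\mu_X,\mu_Y)\le C'\,\dd(X,Y)^{1/2}$, where $C'=\max\{C\sqrt{NK+1},\Mb\}$.
\end{cor}

\begin{proof}
Write $d=\dd(X,Y)$. The sum in \eqref{E:Original} has at most $NK$ terms, each at most $d$. If $d\le1$, the quantity in parentheses is thus at most $(NK+1)d$. If $d>1$, use $\WW_2(\mu_X,\mu_Y)\le\Mb$.
\end{proof}

\begin{cor}\label{Cor:Vine}
If $\gamma_1,\dots,\gamma_N$ are vineyards with values in $S_{M,K}$, then $t\mapsto\mu_{(\gamma_1(t),\dots,\gamma_N(t))}$ is continuous.
\end{cor}

\section{Proof of Theorem~\ref{Thm:Main}}\label{sec:Proof}

We first couple the perturbations of two points, and then apply this to every matched pair.

\subsection{Coupling two points}

\begin{lemma}\label{L:Couple}
Let $x,y$ lie on or above the diagonal, and let $r=\max\{r(x),r(y)\}$. There is a random pair $(x',y')$ with marginals $\eta_x$ and $\eta_y$ such that
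\[
\Prob(x'\ne y')\le \frac{2r\,\|x-y\|}{\alpha^2}.
\]
\end{lemma}

\begin{proof}
By symmetry assume $r=r(x)$, and put $\rho=\max\{r-\|x-y\|,0\}$. The disc $B(y,\rho)$ lies in $B(x,r(x))$ by the triangle inequality. It also lies in $B(y,r(y))$, because $r(\cdot)$ is $1$-Lipschitz. So both $\eta_x$ and $\eta_y$ dominate the measure
\[
\omega=\frac{1}{\pi\alpha^2}\,\lambda|_{B(y,\rho)}+\Big(1-\frac{r^2}{\alpha^2}\Big)\delta_\ast .
\]
Its mass is $1-\varepsilon$, where $\varepsilon=(r+\rho)(r-\rho)/\alpha^2\le 2r\|x-y\|/\alpha^2$. With probability $1-\varepsilon$, take $x'=y'$ with law $\omega/(1-\varepsilon)$. Otherwise, take $x'$ and $y'$ independently with laws $(\eta_x-\omega)/\varepsilon$ and $(\eta_y-\omega)/\varepsilon$.
\end{proof}

\subsection{Coupling the means}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
List as $(x_j,y_j)$, $j\in J$, the pairs matched by $\phi_1,\dots,\phi_N$ in which at least one point is off the diagonal. Then $J$ labels the off-diagonal points of both $X$ and $Y$. Put
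\[
\ell_j=\|x_j-y_j\|,\qquad r_j=\max\{r(x_j),r(y_j)\},
\]
so that $\sum_j\ell_j^2\le\dd(X,Y)^2$.

Sample $(x_j',y_j')$ from Lemma~\ref{L:Couple}, independently for each $j$. Points on the diagonal are always discarded, so $(x'_j)$ is a draw from $X$ and $(y_j')$ is a draw from $Y$. Let $E$ be the event that $x_j'=y_j'$ for all $j$. By the union bound,
\[
\Prob(E^c)\le\frac{2}{\alpha^2}\sum_j r_j\ell_j .
\]
On $E$ the two draws are the same labeled diagrams, and we make the same choice of optimal grouping for both. Off $E$ we choose independently. The diagrams $Z_X=\mean_X(\HH_X)$ and $Z_Y=\mean_Y(\HH_Y)$ then form a coupling of $\mu_X$ and $\mu_Y$.

Suppose $E$ occurs. The common grouping, with a singleton added for each discarded label, is a partition of $J$. By \eqref{E:Mean}, each block $s$, of size $k$ say, contributes the points
\[
u_s=T_k\Big(\frac1k\sum_{j\in s}x_j\Big)\ \text{ to } Z_X
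\qquad\text{and}\qquad
v_s=T_k\Big(\frac1k\sum_{j\in s}y_j\Big)\ \text{ to } Z_Y .
\]
This includes the case $x_j\in\Delta$: then $s=\{j\}$ is a block, and $u_s=x_j$ is a diagonal point, which adds nothing to $Z_X$. The same holds for $y_j\in\Delta$. Since $T_k$ is linear of norm at most $1$, we have $\|u_s-v_s\|\le\max_{j\in s}\ell_j$. Matching each $u_s$ to $v_s$ gives
\[
W_2(Z_X,Z_Y)^2\le\sum_j\ell_j^2\qquad\text{on }E.
\]
Off $E$ we use $W_2(Z_X,Z_Y)\le\Mb$. Taking expectations,
\begin{equation}\label{E:Key}
\WW_2(\mu_X,\mu_Y)^2\le\sum_j\ell_j^2+\frac{2\Mb^2}{\alpha^2}\sum_jr_j\ell_j .
\end{equation}

If $x_j\in\tX$, we use $r_j\le\alpha$. For every other $j$, one of $x_j,y_j$ is on the diagonal, so $r_j\le\ell_j$. Substituting these bounds in \eqref{E:Key} gives \eqref{E:Main}. Both coefficients in \eqref{E:Main} are at most $C^2$, which gives \eqref{E:Original}.
\end{proof}

\section{An Example and an Extension}\label{sec:Examples}

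\subsection{The exponent $1/2$ is sharp}\label{S:Sharp}

Let $N=2$, $K\ge1$, and $\tau=\min\{\alpha,M/2\}$. Let $p_t$ be the point at distance $t$ above the diagonal that projects to $o=(M/2,M/2)$. For $t\in[\tau/2,\tau]$, set $X^t=(\{p_t\},\{p_t\})$. There are two groupings. The one that joins the points has mean $\{p_t\}$, and the one that separates them has mean $\{p_{t/2},p_{t/2}\}$.

The points can be joined only if neither is discarded, which has probability $t^4/\alpha^4$. Let $c$ be the probability that they are joined, given this event. Dilations about $o$ carry the discs $B(p_t,t)$ to one another, scale $W_2$, and commute with means, so $c$ does not depend on $t$. If both perturbed points equal $p_t$, the Fr\'echet function of the draw is zero at the joined mean and positive at the separated one. The strict inequality persists for nearby draws, so $c>0$.

Thus any coupling of $\mu_{X^t}$ and $\mu_{X^u}$ pairs a one-point diagram with a two-point diagram with probability at least $c|t^4-u^4|/\alpha^4$. Such diagrams are at distance at least $\tau/4$, since one of the two points must be matched to $\Delta$. As $|t^4-u^4|\ge\tau^3|t-u|/2$, we obtain
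\[
\WW_2(\mu_{X^t},\mu_{X^u})^2\ge\frac{c\,\tau^5}{32\,\alpha^4}\,|t-u|,
\qquad\text{while}\qquad
\dd(X^t,X^u)=\sqrt2\,|t-u| .
\]
So Corollary~\ref{Cor:Holder} fails for every exponent above $1/2$. The optimal matchings here send $p_t$ to $p_u$ and no off-diagonal point to $\Delta$. The misprinted statement in Remark~\ref{R:Misprint} would therefore give a Lipschitz bound, which we have just ruled out.

\subsection{Diagrams with infinitely many points}

The last section of \cite{Munch} asks whether the restriction to $S_{M,K}$ can be dropped. The proof above shows that it can. For $X\in(\DD_2)^N$, write $|X|^2=\sum_iW_2(X_i,D_\emptyset)^2$. This is the sum of $\|x-\Delta\|^2$ over the points of $X$.

\begin{thm}\label{Thm:Infinite}
Definition~\ref{D:PFM} gives a probability measure on $\DD_2$ for every $X\in(\DD_2)^N$. For $X,Y\in(\DD_2)^N$, with $d=\dd(X,Y)$ and $R=|X|+|Y|$,
\[
\WW_2(\mu_X,\mu_Y)^2\le d^2+\frac{2R^3}{N\alpha^2}\,d .
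\]
Hence $X\mapsto\mu_X$ is H\"older continuous with exponent $1/2$ on bounded sets, and Corollary~\ref{Cor:Vine} holds for arbitrary vineyards.
\end{thm}

\begin{proof}
The expected number of points of $X$ that are not discarded is $\sum_xr(x)^2/\alpha^2\le|X|^2/\alpha^2$. A draw is therefore almost surely finite, so $\HH_X$ is defined and takes countably many values.

By \eqref{E:Mean}, a selection whose points are at distances $b_1,\dots,b_k$ from $\Delta$ has its mean at squared distance $(\frac1N\sum b_j)^2\le\frac1N\sum b_j^2$ from $\Delta$. Summing over selections gives $W_2(\mean_X(G),D_\emptyset)\le|X|/\sqrt N$ for every $G$. So $\mu_X$ is a measure on $\DD_2$, and the diagrams $Z_X,Z_Y$ of Section~\ref{sec:Proof} are always within $R/\sqrt N$ of each other.

The derivation of \eqref{E:Key} used neither the finiteness of $J$ nor the optimality of the matchings. It thus holds for any matchings, with $R/\sqrt N$ in place of $\Mb$. Since $\sum_jr_j^2\le|X|^2+|Y|^2\le R^2$, Cauchy--Schwarz gives $\sum_jr_j\ell_j\le R(\sum_j\ell_j^2)^{1/2}$. Taking the infimum over matchings proves the inequality. The last assertions follow from it because $d\le R$.
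\end{proof}

\section{Conclusions and Future Work}

Continuity of the PFM comes down to two facts. Nearby points can be given identical perturbations with high probability, and averaging along a fixed partition does not increase distances. The optimality of the grouping is never used, so Theorem~\ref{Thm:Main} holds for any measurable rule that chooses a grouping from the draw alone. It would be useful to know whether optimality can be exploited to improve the constants, in particular the factor $\Mb^2$ that we pay whenever the two draws differ.

\end{document}
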